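# A pointwise criterion for the existence of multiplicative Ehresmann connections

Claude

*Autonomous unpublished manuscript*

**Abstract.** Fernandes and Mărcuț proved that a surjective submersion of Lie groupoids Φ: G → H admits a multiplicative Ehresmann connection if G is proper and Φ covers the identity. We remove the second hypothesis, weaken the first, and obtain a necessary and sufficient condition. The condition is checked one point at a time and involves only the adjoint and normal representations of the isotropy groups. It decides whether an arbitrary multiplicative distribution has a multiplicative complement, on any extension of a proper groupoid by a locally trivial bundle of Lie groups.

## 1. Introduction

Manifolds are Hausdorff and second countable. For a Lie groupoid $G\rightrightarrows M$, the product $gh$ is defined when $s(g)=t(h)$. The Lie algebroid is $A=\ker ds|_M$, with anchor $\rho=dt$. The isotropy group $G_x$ acts by the adjoint action on $\mathfrak g_x=\ker\rho_x$. It also acts on the *normal representation* $\nu_x=T_xM/\rho(A_x)$, by
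$$g\cdot[ds(v)]=[dt(v)],\qquad v\in T_gG.$$

A *multiplicative distribution* is a distribution $F$ on $G$ which is a VB-subgroupoid $F\rightrightarrows F_0$ of $TG\rightrightarrows TM$. Its *core* is $C=F\cap A$. A *multiplicative complement* of $F$ is a multiplicative distribution $E$ with $TG=F\oplus E$.

Let $\Phi:G\to H$ be a morphism which is a submersion, with base map $\phi:M\to H_0$. A *multiplicative Ehresmann connection* for $\Phi$, or simply a *connection*, is a multiplicative complement of $\ker d\Phi$. We call $\Phi$ an *extension* if it is surjective and $\phi=\mathrm{id}$. We call it a *fibration* if $\phi$ and $(\Phi,s):G\to H\times_{H_0}M$ are surjective submersions. Every extension is a fibration.

### 1.1. Previous results

* Laurent-Gengoux, Stiénon and Xu [LSX] defined a cohomological obstruction for locally trivial extensions. They proved that gerbes over manifolds admit connections.
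* Fernandes and Mărcuț [FM, Theorem 4.2] proved that an extension $G\to H$ admits a connection if $G$ is proper. More generally, on a proper groupoid every multiplicative distribution with $F_0=0$ (a *bundle of ideals*) has a multiplicative complement. They raised the problem of treating morphisms over different bases and more general ideals.
* Grad [Gr] constructed a cohomological obstruction class for arbitrary bundles of ideals.
* Lau and Mărcuț [LM] studied morphisms over different bases. They proved existence for Morita fibrations, proper uniform fibrations, locally trivial families and proper families. They also showed that properness of $G$ no longer suffices: for a non-trivial action of a connected group $K$, the morphism $K\ltimes M\to K$ has no connection.

To my knowledge, no pointwise necessary and sufficient condition was known, even for proper $G$.

### 1.2. New results

Call $G$ **almost proper** if there is an extension $q:G\to Q$ such that $Q$ is proper and $\ker q$ is a locally trivial bundle of Lie groups. The fibres of $\ker q$ may be non-compact and disconnected. All proper groupoids, all transitive groupoids and all locally trivial bundles of Lie groups are almost proper.

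For a multiplicative distribution $F$ and $x\in M$, put
$$\mathfrak k_x=C_x\cap\mathfrak g_x,\qquad U_x=\text{the image of }F_{0,x}\text{ in }\nu_x .$$
Both subspaces are $G_x$-invariant (Lemma 2.2).

**Theorem A.** *Let $G$ be almost proper. A multiplicative distribution $F$ on $G$ has a multiplicative complement if and only if the following hold at every $x\in M$:*

* **(P1)** $F_{0,x}\cap\rho(A_x)=\rho(C_x)$;
* **(P2)** *$\mathfrak k_x$ has an $\mathrm{Ad}(G_x)$-invariant complement in $\mathfrak g_x$ which acts trivially on $U_x$.*

The complements in (P2) need not depend continuously on $x$, and $F$ need not be involutive. If $G$ is proper and $F_0=0$, then (P1) is trivial and (P2) follows from compactness of $G_x$. This special case is the theorem of [FM].

For a submersive morphism $\Phi$ we take $F=\ker d\Phi$. Then $\mathfrak k_x$ and $U_x$ are the kernels of the maps induced by $\Phi$ on isotropy algebras and on normal representations (see §5). Put
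$$\mathfrak a_x=\{\xi\in\mathfrak g_x:\ \xi\cdot U_x=0\}.$$
The next theorem settles the existence problem for proper groupoids.

**Theorem B.** *Let $G$ be proper and let $\Phi:G\to H$ be any submersive morphism. The following are equivalent.*

* *(a) $\Phi$ admits a connection.*
* *(b) There are subbundles $E_0\subset TM$ and $C'\subset A$, complementary to $\ker d\phi$ and $\ker(d\Phi|_A)$ respectively, with $\rho(C')\subset E_0$.*
* *(c) For every $x\in M$, $d\Phi$ maps $\mathfrak a_x$ onto the isotropy algebra $\mathfrak h_{\phi(x)}$ of $H$.*

For extensions, properness can be moved from $G$ to $H$.

**Theorem C.** *Let $\Phi:G\to H$ be an extension with kernel $\mathcal K$, where $H$ is proper and $G$ is arbitrary. Then $\Phi$ admits a complete connection if and only if*

* *(i) $\mathcal K$ is a locally trivial bundle of Lie groups, and*
* *(ii) for every $x$, $\mathfrak k_x$ has an $\mathrm{Ad}(G_x)$-invariant complement in $\mathfrak g_x$.*

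*If $\mathcal K$ has connected fibres, the word "complete" can be omitted.*

Condition (ii) is automatic if $H$ has finite isotropy groups. So gerbes over orbifolds, with any Lie group as fibre, admit connections. This extends the existence theorem of [LSX].

The counterexample of [LM] recalled above fails to be surjective on isotropy algebras. The last theorem describes when this is the only obstruction.

**Theorem D.** *Let $G$ be proper and let $\Phi:G\to H$ be a submersive morphism which is surjective on all isotropy Lie algebras. Suppose that at each $x$, either $\mathfrak k_x$ is abelian or $\mathfrak h_{\phi(x)}$ has no non-zero homomorphism to $\mathfrak{su}(2)$. Then $\Phi$ admits a connection.*

*Conversely, let $H$ be a compact connected Lie group whose Lie algebra has a non-zero homomorphism to $\mathfrak{su}(2)$. Then there is a fibration from a compact Lie groupoid onto $H$ which is surjective on all isotropy groups and admits no connection.*

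The proofs rest on two further results: a reduction of splitting problems to the kernel of a fibration with proper target (Theorem 3.2), and a slice theorem for almost proper groupoids (Theorem 4.1). Example 6.1 shows that Theorem A fails if either requirement in the definition of "almost proper" is dropped.

## 2. Preliminaries, and necessity of (P1) and (P2)

### 2.1. VB-groupoids

A VB-groupoid over $\Gamma\rightrightarrows X$ is a Lie groupoid $V\rightrightarrows V_0$ such that $V\to\Gamma$ and $V_0\to X$ are vector bundles, and the structure maps are vector bundle maps covering those of $\Gamma$ (see [GM]). Its source and target, again written $s$ and $t$, are fibrewise onto. Linearity of multiplication means that
$$\Big(\sum_i c_iv_i\Big)\Big(\sum_i c_iw_i\Big)=\sum_i c_i\,(v_iw_i)\tag{1}$$
for scalars $c_i$ and composable pairs $(v_i,w_i)\in V_g\times V_h$. The same holds with integrals in place of sums.

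A *pair* $(V,F)$ over $\Gamma$ consists of a VB-groupoid $V$ and a VB-subgroupoid $F$, both over $\Gamma$. Pairs pull back along Lie groupoid morphisms. A *projection* is a vector bundle map $p:V\to F$ over $\mathrm{id}_\Gamma$ which is the identity on $F$ and is a groupoid morphism. The pair *splits* if a projection exists.

A pair splits exactly when $F$ has a complementary VB-subgroupoid. Indeed, given $p$, the image of the morphism $\mathrm{id}-p$ is such a complement. Given a complement $E$, we have $V_0=F_0\oplus E_0$, and the linear projection along $E$ is a morphism by (1).

A multiplicative distribution $F$ satisfies $\rho(C)\subset F_0$, and for each arrow $g$ there is an exact sequence
$$0\to C_{t(g)}\xrightarrow{\,dR_g\,}F_g\xrightarrow{\,ds\,}F_{0,s(g)}\to0 .\tag{2}$$

If $\Phi:G\to H$ is a submersive morphism, then $\ker d\Phi$ is a multiplicative distribution with base $\ker d\phi$ and core $\ker(d\Phi|_A)$. It is clearly a subbundle and a subgroupoid. At units, $d\Phi$ is the direct sum of $d\phi$ and the algebroid map, so both are fibrewise onto. The snake lemma then shows that $ds:\ker d\Phi\to\ker d\phi$ is fibrewise onto.

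**Lemma 2.1.** *Let $F,E$ be multiplicative distributions with cores $C,C'$. Then $TG=F\oplus E$ if and only if $TM=F_0\oplus E_0$ and $A=C\oplus C'$.*

*Proof.* Along the units we have compatible decompositions $TG=TM\oplus A$, $F=F_0\oplus C$ and $E=E_0\oplus C'$. This gives "only if". For "if", apply the five lemma to the addition map from the direct sum of the sequences (2) for $F$ and $E$ to the sequence (2) for $TG$. ∎

### 2.2. Necessity

In this subsection $G$ is any Lie groupoid.

**Lemma 2.2.** *For a multiplicative distribution $F$, the subspaces $\mathfrak k_x$ and $U_x$ are $G_x$-invariant, and $\mathfrak k_x\cdot\nu_x\subset U_x$.*

*Proof.* Let $g\in G_x$. In $TG$ we have $\mathrm{Ad}_g\xi=0_g\,\xi\,0_{g^{-1}}$, so $\mathfrak k_x$ is invariant. Given $u\in F_{0,x}$, choose $v\in F_g$ with $ds(v)=u$. Then $g\cdot[u]=[dt(v)]\in U_x$.

Let $\xi\in\mathfrak k_x$, and extend it to a section $a$ of $C$. Let $b_\tau(y)$ be the image of $1_y$ under the time-$\tau$ flow of the right-invariant vector field of $a$. Then $s\circ b_\tau=\mathrm{id}$, the map $t\circ b_\tau$ is the flow of $\rho(a)$, and $b_\tau(x)=\exp(\tau\xi)$. Hence the action of $\xi$ on $\nu_x$ is induced by the linearization of the vector field $\rho(a)$ at its zero $x$.

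Write $\rho(a)=\sum f_ie_i$ in a local frame $(e_i)$ of $F_0$. Since $f_i(x)=0$, the linearization is $u\mapsto\sum df_i(u)\,e_i(x)$. It takes values in $F_{0,x}$. ∎

**Proposition 2.3.** *If $F$ has a multiplicative complement $E$, then (P1) and (P2) hold everywhere.*

*Proof.* By Lemma 2.1, the map $\rho_x$ is the direct sum of $C_x\to F_{0,x}$ and $C'_x\to E_{0,x}$. This gives (P1). It also gives
$$\mathfrak g_x=\mathfrak k_x\oplus\mathfrak l,\qquad \nu_x=U_x\oplus W,$$
where $\mathfrak l=C'_x\cap\mathfrak g_x$ and $W$ is the image of $E_{0,x}$. By Lemma 2.2 for $E$, the subspace $\mathfrak l$ is invariant and $\mathfrak l\cdot U_x\subset W$. By Lemma 2.2 for $F$, we have $\mathfrak l\cdot U_x\subset U_x$. Hence $\mathfrak l\cdot U_x=0$. ∎

### 2.3. Two facts about proper groupoids

Let $Q\rightrightarrows Q_0$ be proper. We use the following published results.

**Normalized Haar systems** [Cr]. There are probability measures $\mu^y$ on the fibres $t^{-1}(y)$ such that left multiplication by any $b\in Q$ carries $\mu^{s(b)}$ to $\mu^{t(b)}$. They are given by a smooth density along the $t$-fibres, and $t$ is proper on the support of this density.

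**The slice theorem** (Weinstein [W], Zung [Z]; in this generality Crainic–Struchiner [CS]). Through each $x\in Q_0$ there is an embedded submanifold $S$, with $T_xS$ complementary to the tangent space of the orbit, such that $Q|_S$ is an embedded Lie subgroupoid and
$$Q|_S\cong Q_x\ltimes B .$$
Here $B\subset\nu_x$ is an open ball about $0$ for an invariant inner product. The isomorphism sends $x$ to $0$ and is the identity on $Q_x$. One may replace $B$ by any smaller ball.

## 3. Reduction to the kernel

The next lemma is a form of Morita invariance; compare [FM, Theorem 4.1] and [dHO]. We give a direct proof.

**Lemma 3.1.** *Let $(V,F)$ be a pair over $\Gamma\rightrightarrows X$. Let $S\subset X$ be an embedded submanifold such that $t:s^{-1}(S)\to X$ is a surjective submersion. If the pair splits over $\Gamma|_S$, then it splits over $\Gamma$.*

*Proof.* The hypothesis makes $\Gamma|_S$ an embedded Lie subgroupoid. Let $p$ be a projection over it, with base map $p_0$. Choose an open cover $(O_i)$ of $X$ with sections $\gamma_i:O_i\to s^{-1}(S)$ of $t$, and a subordinate partition of unity $(\chi_i)$.

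Choose vector bundle maps
$$\Sigma_i:V_0|_{O_i}\to\gamma_i^*V,\qquad \Lambda_i:V_0|_{O_i}\to\gamma_i^*F$$
such that
$$t\,\Sigma_i(e)=e,\qquad s\,\Lambda_i(e)=p_0\big(s\,\Sigma_i(e)\big),\qquad \Lambda_i=\Sigma_i\ \text{ on }F_0 .$$
This is possible. On $F_0$, take both maps to be one right inverse of $t:\gamma_i^*F\to F_0$. On a vector bundle complement of $F_0$, choose first $\Sigma_i$ and then $\Lambda_i$, using that the target map of $V$ and the source map of $F$ are fibrewise onto.

For $v\in V_g$ with $t(g)\in O_i$ and $s(g)\in O_j$, put
$$p_{ij}(v)=\Lambda_i(tv)\cdot p\big(\Sigma_i(tv)^{-1}\cdot v\cdot\Sigma_j(sv)\big)\cdot\Lambda_j(sv)^{-1}.$$
The argument of $p$ lies over $\gamma_i(tg)^{-1}g\,\gamma_j(sg)\in\Gamma|_S$, and all products are defined by the choice of $\Sigma_i$ and $\Lambda_i$. The map $p_{ij}:V_g\to F_g$ is linear, depends smoothly on $g$, and is the identity on $F_g$. For composable $v\in V_g$ and $w\in V_h$, cancellation of the middle factors gives
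$$p_{ij}(v)\,p_{jk}(w)=p_{ik}(vw).$$

Define
$$P(v)=\sum_{i,j}\chi_i(tg)\chi_j(sg)\,p_{ij}(v).$$
This is a smooth bundle map $V\to F$ which is the identity on $F$. For $v,w$ as above, put $c_{ijk}=\chi_i(tg)\chi_j(sg)\chi_k(sh)$. Then $P(v)=\sum c_{ijk}\,p_{ij}(v)$ and $P(w)=\sum c_{ijk}\,p_{jk}(w)$. By (1), these are composable and
$$P(v)P(w)=\sum c_{ijk}\,p_{ik}(vw)=P(vw).$$
So $P$ is a projection. ∎

**Theorem 3.2.** *Let $q:G\to Q$ be a fibration with $Q$ proper, and let $\mathcal N=q^{-1}(\text{units})$ be its kernel. A pair $(V,F)$ over $G$ splits if and only if its restriction to $\mathcal N$ splits.*

*Proof.* A projection over $G$ restricts to one over $\mathcal N$. For the converse we use a transfer argument, as in group cohomology.

Let $q_0$ be the base map of $q$. The groupoid $G$ acts on
$$X=\{(x,a)\in M\times Q:\ q_0(x)=t(a)\}$$
by $g\cdot(s(g),a)=(t(g),q(g)a)$. Let $\Gamma=G\ltimes X$. Its arrows are the pairs $(g,a)$ with $q_0(s(g))=t(a)$, and its product is
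$$(g,q(h)a)\,(h,a)=(gh,a).$$

Let $S=\{(x,1_{q_0(x)}):x\in M\}$. Then $s^{-1}(S)\cong G$, and on it the target map is $g\mapsto(t(g),q(g))$. This is a surjective submersion onto $X$, by the fibration condition and inversion. Moreover, the morphism $\Gamma\to G$ identifies $\Gamma|_S$ with $\mathcal N$.

By Lemma 3.1, the pullback of $(V,F)$ to $\Gamma$ splits. So there are linear maps $p_{g,a}:V_g\to F_g$, smooth in $(g,a)$ and equal to the identity on $F_g$, such that
$$p_{gh,a}(vw)=p_{g,q(h)a}(v)\cdot p_{h,a}(w).\tag{3}$$

With a normalized Haar system of $Q$, define
$$P_g=\int p_{g,a}\;d\mu^{q_0(s(g))}(a).$$
This is smooth in $g$ and is the identity on $F_g$. For composable $g,h$, invariance of the measures gives
$$P_g=\int p_{g,q(h)a}\;d\mu^{q_0(s(h))}(a).$$
Integrating (3) and using (1), we obtain $P_{gh}(vw)=P_g(v)P_h(w)$. ∎

For $q=\mathrm{id}$, the theorem says that a pair over a proper groupoid splits as soon as it splits over the units. This case is closely related to the vanishing theorems of [Cr] and [AC].

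**Corollary 3.3.** *Let $q:G\to Q$ be an extension with $Q$ proper. Suppose every point of $M$ has an open neighbourhood $O$ such that $(V,F)$ splits over $G|_O$. Then $(V,F)$ splits.*

*Proof.* Take projections $p_i$ over $G|_{O_i}$ for an open cover $(O_i)$, and a subordinate partition of unity $(\chi_i)$. Here $\mathcal N$ is a bundle of groups. By (1), the map given over $\mathcal N_x$ by $\sum_i\chi_i(x)p_i$ is a projection over $\mathcal N$. Apply Theorem 3.2. ∎

## 4. A slice theorem for almost proper groupoids

**Theorem 4.1.** *Let $G$ be almost proper and $x\in M$. Then $x$ has an open neighbourhood $O$ such that*
$$G|_O\cong(G_x\ltimes B)\times(D\times D).$$
*Here $B$ is an open ball about $0$ in an orthogonal representation of $G_x$, the factor $D\times D$ is the pair groupoid of an open ball $D\subset\mathbb R^d$ about $0$, and $x$ corresponds to $(0,0)$.*

The deformation below is modelled on [CS]. The completeness argument in Step 3 follows [FM, §2.4].

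*Proof.* Let $q:G\to Q$ be as in the definition, with kernel $\mathcal N$. The anchors of $G$ and $Q$ have the same image. Take a slice $S\cong B$ for $Q$ at $x$, small enough that $\mathcal N|_S\cong N\times B$ for a Lie group $N$. Put $K=Q_x$.

Then $G|_S=q^{-1}(Q|_S)$ is an embedded Lie subgroupoid, and $q$ restricts to an extension
$$(\kappa,s):G|_S\to K\ltimes B.$$
Here $\kappa:G|_S\to K$ is a morphism, and $t(g)=\kappa(g)s(g)$. We first prove that $G|_S\cong G_x\ltimes B$, where $G_x$ acts through $\kappa$.

*Step 1: a deformation.* Fix a smooth function $\lambda:\mathbb R\to[0,1]$ with $\lambda(0)=0$ and $\lambda(1)=1$. Put
$$\tilde G=\{(g,v,\tau)\in G|_S\times B\times\mathbb R:\ s(g)=\lambda(\tau)v\}.$$
This is a Lie groupoid over $B\times\mathbb R$, with source $(v,\tau)$, target $(\kappa(g)v,\tau)$ and product
$$(g,\kappa(h)v,\tau)\,(h,v,\tau)=(gh,v,\tau).$$
Its part over $\tau=0$ is $G_x\ltimes B$, and its part over $\tau=1$ is $G|_S$.

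The map $\tilde q(g,v,\tau)=(\kappa(g),v,\tau)$ is the pullback of $(\kappa,s)$ along $(k,v,\tau)\mapsto(k,\lambda(\tau)v)$. Hence it is an extension onto the proper groupoid $K\ltimes(B\times\mathbb R)$, with kernel $\tilde{\mathcal N}\cong N\times B\times\mathbb R$.

*Step 2: a multiplicative lift of $\partial_\tau$.* Let
$$\tilde F=\ker d\tilde q,\qquad \tilde V=(d\tilde q)^{-1}(\mathbb R\,\partial_\tau).$$
The second is the kernel of the differential of the submersive morphism $(g,v,\tau)\mapsto(\kappa(g),v)$. So $(\tilde V,\tilde F)$ is a pair over $\tilde G$.

The field $\partial_\tau$ is tangent to the units of $K\ltimes(B\times\mathbb R)$, so $\tilde V$ is tangent to $\tilde{\mathcal N}$. The restriction of the pair to $\tilde{\mathcal N}$ is therefore
$$(TN\times0_B\times T\mathbb R,\ \ TN\times0_B\times0_{\mathbb R}),$$
which splits. By Theorem 3.2, $\tilde F$ has a complementary VB-subgroupoid $\tilde E$ in $\tilde V$.

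Let $Y$ be the unique section of $\tilde E$ with $d\tilde q(Y)=\partial_\tau$. By uniqueness, $Y:\tilde G\to T\tilde G$ is a groupoid morphism. Hence the unit curves $\tau\mapsto1_{(v,\tau)}$ are integral curves of $Y$. So are the pointwise inverses and products of integral curves.

*Step 3: $Y$ is complete.* Parametrize integral curves by the coordinate $\tau$. Fix $v\in B$, a compact interval $J$, and $\tau_0\in J$. Consider those $n\in N$ for which the integral curve through $(n,v,\tau_0)\in\tilde{\mathcal N}$ is defined on $J$. They form an open set, and by Step 2 a subgroup. This subgroup contains the identity component $N^\circ$. So all integral curves in $N^\circ\times\{v\}\times\mathbb R$ are complete.

Now let $c$ be any maximal integral curve. It lies in $R=\tilde q^{-1}(\{(k,v)\}\times\mathbb R)$ for some $(k,v)$. Right multiplication by $\tilde{\mathcal N}$ makes $R\to\mathbb R$ a principal $N$-bundle, which is necessarily trivial. The component $R'$ containing $c$ is thus a principal $N^\circ$-bundle over $\mathbb R$.

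Suppose the domain of $c$ has a finite endpoint $\tau_1$. Choose an integral curve $c'$ in $R'$ defined on an interval around $\tau_1$. On the common domain, $(c')^{-1}c$ is an integral curve in $N^\circ\times\{v\}\times\mathbb R$, so it extends to a complete integral curve $n$. Then $c'n$ extends $c$ beyond $\tau_1$, a contradiction.

The time-one flow of $Y$ is therefore a diffeomorphism $G_x\ltimes B\to G|_S$. It covers the identity of $B$, and it preserves products by Step 2.

*Step 4: the orbit directions.* Choose sections $a_1,\dots,a_d$ of $A$ whose anchors at $x$ form a basis of $\rho(A_x)$. Let $\varphi_i$ be the flows of their right-invariant vector fields. For $(v,z)\in S\times\mathbb R^d$ near $(x,0)$, put
$$\gamma(v,z)=\varphi_1^{z_1}\circ\dots\circ\varphi_d^{z_d}(1_v).$$
Then $s(\gamma(v,z))=v$, and $t\circ\gamma$ has invertible differential at $(x,0)$. After shrinking $B$, the map $t\circ\gamma$ is a diffeomorphism from some $S\times D$ onto an open set $O$. The map
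$$G|_S\times(D\times D)\to G|_O,\qquad (g,z',z)\mapsto\gamma(t(g),z')\;g\;\gamma(s(g),z)^{-1}$$
is then an isomorphism of Lie groupoids. ∎

## 5. Proofs of Theorems A, B and C

### Proof of Theorem A

Necessity is Proposition 2.3. Assume (P1) and (P2), and fix $x\in M$. By Corollary 3.3, it suffices to find a multiplicative complement of $F$ on the restriction of $G$ to some open neighbourhood of $x$.

Both conditions are preserved by isomorphisms. By Theorem 4.1 we may therefore assume that
$$G=(G_x\ltimes B)\times(D\times D),\qquad x=(0,0).$$
In this model $B$ is a ball in $\nu_x$, the group $G_x$ acts orthogonally, and
$$T_xM=\nu_x\oplus\mathbb R^d,\qquad A_x=\mathfrak g_x\oplus\mathbb R^d,\qquad \rho_x(\xi,z)=(0,z).$$

Let $\mathfrak l$ be a complement as in (P2). Let $W=U_x^\perp\subset\nu_x$, and let $Z$ be a linear complement of $\rho(C_x)$ in $\mathbb R^d$. The subspace $W$ is invariant and $\mathfrak l\cdot U_x=0$, so
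$$\mathfrak l\cdot\nu_x\subset W.\tag{4}$$

Write tangent vectors to $G_x\ltimes B$ at $(g,v)$ as $(\xi g,w)$, with $\xi\in\mathfrak g_x$ and $w\in\nu_x$. Such a vector has source $w$ and target $w'=\xi\cdot(gv)+gw$. Inverses and products are given by
$$(\xi g,w)^{-1}=\big((-\mathrm{Ad}_{g^{-1}}\xi)\,g^{-1},\,w'\big),\qquad(\eta h,w')\,(\xi g,w)=\big((\eta+\mathrm{Ad}_h\xi)\,hg,\,w\big).$$
By (4) and the invariance of $\mathfrak l$, the vectors with $\xi\in\mathfrak l$ and $w\in W$ form a multiplicative distribution $E^1$ on $G_x\ltimes B$. The constant distribution $Z\times Z$ is multiplicative on $D\times D$. Their product
$$E=E^1\times(Z\times Z)$$
is a multiplicative distribution on $G$. Its base and core at $x$ are $E_{0,x}=W\oplus Z$ and $C'_x=\mathfrak l\oplus Z$.

Two subspaces of a vector space are complementary if their intersections with some subspace are complementary in it, and their images in the quotient are complementary. We use this twice.

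* The spaces $C_x$ and $C'_x$ meet $\mathfrak g_x$ in $\mathfrak k_x$ and $\mathfrak l$. Their images in $\mathbb R^d$ are $\rho(C_x)$ and $Z$. Hence $A_x=C_x\oplus C'_x$.
* By (P1), the spaces $F_{0,x}$ and $E_{0,x}$ meet $\rho(A_x)=\mathbb R^d$ in $\rho(C_x)$ and $Z$. Their images in $\nu_x$ are $U_x$ and $W$. Hence $T_xM=F_{0,x}\oplus E_{0,x}$.

Both decompositions persist on an open neighbourhood $O'$ of $x$. By Lemma 2.1, $E$ is a multiplicative complement of $F$ on $G|_{O'}$. ∎

### Proof of Theorem B

Let $F=\ker d\Phi$ and $y=\phi(x)$, and let $A_H$ be the algebroid of $H$. The anchors map the exact sequence $0\to C_x\to A_x\to A_{H,y}\to0$ to the exact sequence $0\to F_{0,x}\to T_xM\to T_yH_0\to0$. The snake lemma gives an exact sequence
$$0\to\mathfrak k_x\to\mathfrak g_x\to\mathfrak h_y\to F_{0,x}/\rho(C_x)\to\nu_x\to\nu^H_y\to0,$$
where $\nu^H_y$ is the normal representation of $H$. Hence $U_x=\ker(\nu_x\to\nu_y^H)$. Condition (P1) says that $F_{0,x}/\rho(C_x)\to\nu_x$ is injective, so it holds if and only if $\mathfrak g_x\to\mathfrak h_y$ is onto.

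Condition (P2) implies $\mathfrak g_x=\mathfrak k_x+\mathfrak a_x$. Conversely, assume this equality. Since $G_x$ is compact, $\mathfrak k_x\cap\mathfrak a_x$ has an invariant complement in the invariant subspace $\mathfrak a_x$, and this complement satisfies (P2).

Thus (P1) and (P2) together say that $\mathfrak a_x\to\mathfrak h_y$ is onto. Theorem A gives (a)⇔(c).

The implication (a)⇒(b) is Lemma 2.1. For the converse, note that in $TG|_M=TM\oplus A$ the element $(u,a)$ has source $u$ and target $u+\rho(a)$, and multiplication adds the $A$-components. Under (b), $E_0\oplus C'$ is therefore a VB-subgroupoid of $TG|_M$ complementary to $F|_M$. Theorem 3.2 with $q=\mathrm{id}_G$ gives (a). ∎

The proof does not use that the arrow space of $H$ is Hausdorff.

Theorem B contains the existence results of [LM] for families and uniform fibrations with $G$ proper. For a family, $H$ is a unit groupoid, so $\mathfrak h_y=0$. For a uniform fibration, $A\to TM\times_{TH_0}A_H$ is fibrewise onto, so $U_x=0$ and $\mathfrak g_x\to\mathfrak h_y$ is onto. We can also identify exactly the targets for which existence is unconditional.

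**Corollary 5.1.** *A Lie groupoid $H$ has discrete isotropy groups if and only if every submersive morphism from a proper Lie groupoid to $H$ admits a connection.*

*Proof.* If all $\mathfrak h_y$ vanish, (c) is automatic. Conversely, let $H$ act on its own arrows by left multiplication. The action groupoid is proper, has trivial isotropy groups, and submerses onto $H$. Condition (c) then forces $\mathfrak h_y=0$ for all $y$. ∎

### Proof of Theorem C

We use two results of [FM, §2.4]:

1. A connection for an extension is complete if and only if the kernel is a locally trivial bundle of Lie groups.
2. A connection for an extension restricts to a connection on its kernel, and a bundle of connected Lie groups with a connection is locally trivial.

Suppose a connection exists. Then (ii) holds by Proposition 2.3. Condition (i) holds by result 1 if the connection is complete, and by result 2 if $\mathcal K$ has connected fibres.

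Conversely, assume (i) and (ii). By (i), $G$ is almost proper. For $F=\ker d\Phi$ we have $F_0=0$, so (P1) is trivial and (P2) is (ii). Theorem A gives a connection, and it is complete by result 1. ∎

## 6. Proof of Theorem D, and sharpness

### Existence

Fix $x$ and put $y=\phi(x)$. We verify condition (c) of Theorem B. For $u\in U_x$, let $L_u\subset G_x$ be its stabilizer.

*Claim: $\mathfrak g_x=\mathfrak k_x+\mathrm{Lie}(L_u)$ for every $u\in U_x$.*

Let $M'=\phi^{-1}(y)$ and $G'=\Phi^{-1}(H_y)=G|_{M'}$. These are embedded submanifolds. The source map $G'\to M'$ is a submersion, since $TG'$ contains $F=\ker d\Phi$ along $G'$, and $ds$ maps $F$ onto $F_0|_{M'}=TM'$. Thus $G'$ is a proper Lie groupoid, with the same isotropy groups as $G$ at points of $M'$.

The algebroid of $G'$ is $\rho^{-1}(F_0)|_{M'}$. So its normal representation at $x$ is
$$F_{0,x}/(F_{0,x}\cap\rho(A_x))=U_x.$$
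By the slice theorem for $G'$, the morphism $\Phi$ restricts to a morphism $\psi:G_x\ltimes B\to H_y$, where $B\subset U_x$ is a ball and $\psi(\cdot,0)=\Phi|_{G_x}$.

After rescaling we may assume $u\in B$. The maps
$$\psi_\varepsilon=\psi(\cdot,\varepsilon u):L_u\to H_y,\qquad 0\le\varepsilon\le1,$$
form a continuous family of Lie group homomorphisms. For $\varepsilon>0$, the group $L_u$ is the full isotropy group of $\varepsilon u$, so $d\psi_\varepsilon$ is onto by hypothesis.

The group $\ker\psi_0$ is compact. For small $\varepsilon$, its image under $\psi_\varepsilon$ therefore lies in a neighbourhood of the identity of $H_y$ that contains no non-trivial subgroup. Hence $\ker\psi_0\subset\ker\psi_\varepsilon$, and $\operatorname{rank}d\psi_0\ge\operatorname{rank}d\psi_\varepsilon$. So $d\Phi$ maps $\mathrm{Lie}(L_u)$ onto $\mathfrak h_y$, which proves the claim.

Give $U_x$ a $G_x$-invariant inner product, and decompose it orthogonally into irreducible $\mathfrak k_x$-modules $U^1,\dots,U^r$. The claim gives $\mathfrak g_x\cdot u=\mathfrak k_x\cdot u$ for every $u$. Hence each $U^i$ is $\mathfrak g_x$-invariant.

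*Case 1: $\mathfrak k_x$ is abelian.* Then $\dim U^i\le2$. Choose $u$ with a non-zero component in every $U^i$. A skew-symmetric endomorphism of $U^i$ that kills a non-zero vector is zero, so $\mathrm{Lie}(L_u)\subset\mathfrak a_x$. The claim now gives (c).

*Case 2: $\mathfrak h_y$ has no non-zero homomorphism to $\mathfrak{su}(2)$.* Since $G_x$ is compact, $\mathfrak k_x$ has a complementary ideal $\mathfrak l$ in $\mathfrak g_x$. It commutes with $\mathfrak k_x$, and $d\Phi$ maps it isomorphically onto $\mathfrak h_y$.

So $\mathfrak l$ acts on $U^i$ through $\mathrm{End}_{\mathfrak k_x}(U^i)$, which is $\mathbb R$, $\mathbb C$ or $\mathbb H$. It acts by skew-symmetric elements, which are traceless and hence purely imaginary. The action is thus given by a homomorphism $\mathfrak l\to\operatorname{Im}\mathbb H\cong\mathfrak{su}(2)$, which vanishes by assumption. Therefore $\mathfrak l\subset\mathfrak a_x$, and (c) holds.

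### The converse

Under the hypothesis, the Lie algebra $\mathfrak h$ of $H$ has non-zero centre or a factor $\mathfrak{su}(2)$. So some finite cover $\tilde H$ of $H$ has a homomorphism $\theta:\tilde H\to Sp(1)$ with $d\theta\ne0$. Let $Sp(1)\times\tilde H$ act on $S^4=\mathbb H\cup\{\infty\}$ by
$$(a,h)\cdot u=a\,u\,\theta(h)^{-1}.$$
The projection $\Phi:(Sp(1)\times\tilde H)\ltimes S^4\to H$ is a fibration with compact domain.

The points $0$ and $\infty$ are fixed. Any other point $u$ has stabilizer $\{(u\theta(h)u^{-1},h):h\in\tilde H\}$. So $\Phi$ is surjective on every isotropy group.

At $0$ we have $U_0=\mathbb H$. A pair $(\alpha,\eta)$ lies in $\mathfrak a_0$ exactly when $\alpha u=u\,d\theta(\eta)$ for all $u\in\mathbb H$. This forces $\alpha=d\theta(\eta)$ to be central and imaginary, hence zero. Thus $d\Phi(\mathfrak a_0)=\ker d\theta\neq\mathfrak h$, and by Theorem B there is no connection. ∎

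### The hypothesis of Theorem A

**Example 6.1.** This is a variant of an example in [FM, §3.3]. Let $G$ be the bundle of groups over $\mathbb R$ whose fibre at $x$ is $\mathbb Z\times\mathbb R$, with product
$$(m,a)(n,b)=(m+n,\ a+e^{mx}b).$$
Let $F$ be the distribution tangent to the fibres. Then $F_0=0$ and $\mathfrak k_x=\mathfrak g_x$, so (P1) and (P2) hold everywhere.

A multiplicative complement would be spanned by a multiplicative vector field $\partial_x+f(m,a,x)\,\partial_a$. At $x=0$ and $m=n=1$, multiplicativity reads
$$f(2,a+b,0)=f(1,a,0)+f(1,b,0)+b .$$
The left side is symmetric in $a$ and $b$, and the right side is not. So $F$ has no multiplicative complement.

The groupoid $G$ is an extension of the non-proper bundle of groups $\mathbb Z\times\mathbb R\to\mathbb R$ by a trivial bundle of groups. It is also an extension of the proper unit groupoid $\mathbb R\rightrightarrows\mathbb R$ by a bundle of groups that is not locally trivial. Hence neither properness of $Q$ nor local triviality of $\ker q$ can be dropped from Theorem A.
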